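\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\coz}{coz}
\DeclareMathOperator{\con}{con}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\T}[1]{\textup{($\mathfrak{T}#1$)}}

\begin{document}
\title[The pointfree representation of truncs]{Truncated abelian lattice-ordered groups:\\ a short proof of the pointfree (Madden) representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

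\begin{abstract}
Ball proved that every archimedean truncated $\ell$-group, or trunc, $A$ embeds in the trunc $\cR_0L$ of real functions vanishing at the designated point of a regular Lindel\"of pointed frame $L$. The embedding is universal, and therefore determines $L$ up to isomorphism.

We give a short proof which presupposes neither Yosida's representation nor Madden's. The frame $L$ is cut out of the localic power $\R^A$ by the equations which define a truncation morphism $A\to\R$, so the representation preserves the operations and is universal by construction. It is faithful because the Lindel\"of property reduces the question to countable truncs, and these have enough real-valued morphisms. From the theorem we then recover Ball's description of $L$ by truncation kernels, and the monoreflectivity of the unital truncs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

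\subsection{A synopsis}

We reprove Ball's extension to truncs \cite[5.1.1, 5.3.1]{BallII} of Madden's representation of archimedean $\ell$-groups with weak unit (\cite{Madden}, \cite{MV90}, \cite{BallHager}). It attaches to each trunc $A$ a regular Lindel\"of pointed frame $\cM A$ and an embedding $\mu_A\colon A\to\cR_0\cM A$, through which every morphism $A\to\cR_0L$ factors by way of a unique pointed frame map $\cM A\to L$.

We know of two earlier proofs, both due to Ball. The original \cite{BallII} starts from the truncation identities of \cite{BallI} and analyzes the frame $\cK A$ of truncation kernels by transfinite induction. It then adjoins a point to $\cK A$, and verifies by calculation that $\mu_A$ is additive and that the induced maps preserve meets and joins. The second \cite[\S3]{Ball21} is much shorter. It obtains $\cM A$ by intersecting dense open sublocales of the Yosida space of $A$. Its input, however, is the pointed Yosida representation of truncs and of their morphisms, which is the main theorem of \cite{BallI}.

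The proof given here rests on two lemmas, proved in Section \ref{Sec:Count}. The first says that a countable trunc has enough morphisms into $\R$, and the second is a Lindel\"of property of the localic powers of $\R$. In Section \ref{Sec:Rep} we define $\cM A$ so that the universal property holds automatically, and combine the two lemmas to show that $\mu_A$ is one-one. That completes the proof (Theorems \ref{Thm:Obj} and \ref{Thm:Mor}). It involves no truncation kernels, Yosida space, extended-real functions, or adjoined unit, and the truncation axioms enter only in Lemma \ref{Lem:Real}. Like the route through the Yosida space, it uses the axiom of choice. The remaining sections draw consequences. Section \ref{Sec:Ker} shows that our $\cM A$ and $\mu_A$ are those of \cite{BallII}, and Section \ref{Sec:W} shows that the unital truncs are monoreflective.

The ingredients have precedents, and our contribution is to combine them. Spectra of $\ell$-groups are presented by generators and relations by Madden \cite{Madden} and by Coquand and Spitters \cite{CS}. Regular Lindel\"of locales are treated as closed sublocales of powers of $\R$ by Madden and Vermeer \cite{MV86}. Lemma \ref{Lem:Lind} is essentially a case of the theorem of Dowker and Strauss \cite{DS} on coproducts of regular Lindel\"of frames, and we prove it by the standard device of $\sigma$-ideals. Lemma \ref{Lem:Real} is an algebraic form, in the manner of Rasiowa and Sikorski \cite{RS}, of a Baire category argument familiar for $\ell$-groups with weak unit. Like \cite{BallI}, it passes through a totally ordered quotient. Reduction to countably generated subobjects is the method of Buskes and van Rooij \cite{BvR}, and a result of similar spirit is Abbadini's theorem that $\R$ generates the variety of Dedekind $\sigma$-complete truncated Riesz spaces \cite{Abbadini}.

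Our general references are Darnel \cite{Darnel} for $\ell$-groups and Picado and Pultr \cite{PP} for frames.

\subsection{The definitions}

All $\ell$-groups are abelian and divisible.

\begin{definition}
A \emph{trunc} is an archimedean $\ell$-group $A$ with an operation $a\mapsto\overline a$ on $A^+$ such that, for all $a,b\in A^+$,
\begin{enumerate}
\item[\T1] $a\wedge\overline b\le\overline a\le a$;
\item[\T2] $\overline a=0$ implies $a=0$;
\item[\T3] $na=\overline{na}$ for all $n\in\mathbb N$ implies $a=0$.
\end{enumerate}
A \emph{trunc morphism} is an $\ell$-homomorphism which commutes with this operation, and $\mathbf{AT}$ is the resulting category. We write $\overline A\equiv\{\overline a:a\in A^+\}$. For $a\in A^+$ we put $a\ominus0\equiv a$ and $a\ominus r\equiv a-r\,\overline{a/r}$ for $0<r\in\Q$.
\end{definition}

In \cite{BallII} a fourth axiom takes the place of the archimedean property. The next proposition serves only to confirm that the objects are the same.

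\begin{proposition}
In the presence of \T1--\T3, an $\ell$-group $A$ is archimedean iff
\begin{enumerate}
\item[\T4] $\bigcap_n(a\ominus n)^{\bot\bot}=0$ for all $a\in A^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \T1, $b\ominus1\le b-(b\wedge\overline c)=(b-\overline c)^+$ for $b,c\in A^+$. In particular, $b\le c$ implies $b\ominus1\le c\ominus1$. If $0\le nb\le a$ for all $n$, then $(kb)\ominus1\le(a/n)\ominus1\le a\ominus n$ for all $k$ and $n$. So \T4 gives $(kb)\ominus1=0$ for all $k$, and $b=0$ by \T3.

Conversely, let $A$ be archimedean and $0\le c\in\bigcap_n(a\ominus n)^{\bot\bot}$. Since $(a/n)\ominus1\le(a/n-\overline c)^+$, the element $(\overline c-a/n)^+$ is disjoint from $a\ominus n$, hence from $c$. As it lies below $c$, it is $0$. Thus $n\overline c\le a$ for all $n$, so $\overline c=0$, and $c=0$ by \T2.
\end{proof}

\subsection{The truncs $\cR L$ and $\cR_0L$}

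We recall the standard facts about the set $\cR L$ of frame maps $\cO\R\to L$ (\cite{BallHager}, \cite[Ch.~XIV]{PP}). Frames are not assumed to be regular. Since $\cO\R^n$ is the coproduct of $n$ copies of $\cO\R$, elements $f_1,\dots,f_n\in\cR L$ induce a frame map $f\colon\cO\R^n\to L$, and a continuous $w\colon\R^n\to\R$ acts on them by the rule
\begin{equation}\label{Eq:Calc}
w(f_1,\dots,f_n)(U)\equiv f\bigl(w^{-1}(U)\bigr),\qquad U\in\cO\R .
\end{equation}
This makes $\cR L$ an archimedean $\ell$-group with weak unit $1$, and so a trunc with $\overline f\equiv f\wedge1$. For the two-element frame we have $\cR2=\R$. A frame map $g$ induces the unit-preserving trunc morphism $\cR g\equiv(f\mapsto g\circ f)$. The \emph{cozero element} $\coz f\equiv f(\R\smallsetminus\{0\})$ is $\bot$ iff $f=0$, so that
\begin{equation}\label{Eq:Coz}
g\circ f=0\iff g(\coz f)=\bot .
\end{equation}

A \emph{pointed frame} is a frame $L$ together with a frame map $\ast_L\colon L\to2$, and a frame map $g\colon M\to L$ between pointed frames is \emph{pointed} if $\ast_L\circ g=\ast_M$. The trunc $\cR_0L\equiv\{f\in\cR L:\ast_L\circ f=0\}$ is the kernel of $\cR\ast_L$. For pointed $g$, the restriction of $\cR g$ to $\cR_0M\to\cR_0L$ is written $\cR_0g$.

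Finally, the \emph{closed quotient} of $L$ at $d$ is the frame map $L\to\up d$, $y\mapsto y\vee d$. A frame map $g$ out of $L$ factors through it iff $g(d)=\bot$, and then does so uniquely.

\section{Two countability lemmas}\label{Sec:Count}

\subsection{Countable truncs have enough real morphisms}

We use H\"older's theorem in the following form. Let $T$ be a totally ordered $\ell$-group, and suppose that every element of $T$ lies below a multiple of $v>0$. Then $t\mapsto\sup\{r\in\Q:rv\le t\}$ is an $\ell$-homomorphism $T\to\R$ which takes $v$ to $1$.

\begin{lemma}\label{Lem:Real}
For every nonzero element $a$ of a countable trunc $B$ there is a trunc morphism $\varphi\colon B\to\R$ with $\varphi(a)\ne0$.
\end{lemma}

\begin{proof}
By \T3, some multiple $e\equiv k|a|$ differs from its truncation $u\equiv\overline e$. Put $c_1\equiv\overline{e-u}$. Then $c_1>0$ by \T2, while \T1 gives first $c_1\le e-u$ and then $c_1=e\wedge c_1\le u$. List $B^+$ as $b_1,b_2,\dots$. Given $c_n>0$, use the archimedean property to choose $m_n\in\mathbb N$ with $m_nc_n\nleq b_n$, and put
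\[
c_{n+1}\equiv(c_n-b_n/m_n)^+,\qquad\text{so that}\qquad 0<c_{n+1}\le c_n .
\]

By Zorn's lemma there is a convex $\ell$-subgroup $Q$ maximal with respect to containing no $c_n$. Let $\pi\colon B\to B/Q$ be the quotient map. We claim that $B/Q$ is totally ordered. If not, there is some $z$ with $z^+,z^-\notin Q$. The convex $\ell$-subgroups generated by $Q\cup\{z^+\}$ and by $Q\cup\{z^-\}$ then each contain a term of our decreasing sequence. For large $n$ and $j$ this yields the contradiction $0<\pi(c_n)\le j\pi(z^+)\wedge j\pi(z^-)=0$.

From $\pi(c_1)>0$ and $\pi(c_{n+1})>0$ we now get
\[
0<\pi(u)<\pi(e)\qquad\text{and}\qquad\pi(b_n)<m_n\pi(c_n)\le m_n\pi(u).
\]
H\"older's theorem therefore provides an $\ell$-homomorphism $\psi\colon B/Q\to\R$ taking $\pi(u)$ to $1$. Put $\varphi\equiv\psi\circ\pi$. Then $k|\varphi(a)|=\varphi(e)\ge1$.

It remains to check that $\varphi$ preserves truncation. For $b\in B^+$ we have $e\wedge\overline b\le u$ by \T1. Since $\pi(e)>\pi(u)$ and the order is total, this forces $\pi(\overline b)\le\pi(u)$. But \T1 also gives $b\wedge u\le\overline b\le b$. Hence $\pi(\overline b)=\pi(b)\wedge\pi(u)$, and so $\varphi(\overline b)=\varphi(b)\wedge1$.
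\end{proof}

\subsection{Powers of $\R$ are Lindel\"of}

An element $y$ of a frame is \emph{Lindel\"of} if $y\le\bigvee S$ implies $y\le\bigvee S_0$ for some countable $S_0\subseteq S$. The frame is Lindel\"of if $\top$ is.

\begin{lemma}\label{Lem:Lind}
Let $P$ be the coproduct of a nonempty family of copies of $\cO\R$, with injections $x_i\colon\cO\R\to P$. Then every element $x_i(U)$ is Lindel\"of. In particular, $P$ is Lindel\"of.
\end{lemma}

\begin{proof}
Let $H$ be the frame of $\sigma$-ideals of $P$, that is, of the nonempty downsets closed under countable joins. Meets in $H$ are intersections, and the join of a family consists of the countable joins of elements of its union. The map $y\mapsto\dn y$ from $P$ to $H$ preserves finite meets and countable joins. Every union of open subsets of $\R$ is the union of countably many of them, so each map $U\mapsto\dn x_i(U)$ is a frame map. These induce a frame map $h\colon P\to H$ with $h(x_i(U))=\dn x_i(U)$.

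Each $y\in P$ is a join of finite meets of elements $x_i(U)$, so $h(y)\subseteq\dn y$. If now $x_i(U)\le\bigvee S$, then
\[
x_i(U)\in h(x_i(U))\subseteq\bigvee_{y\in S}h(y)\subseteq\bigvee_{y\in S}\dn y ,
\]
which says that $x_i(U)$ lies below the join of countably many members of $S$.
\end{proof}

\section{The functorial representation}\label{Sec:Rep}

From now on $A$ is an arbitrary trunc.

\subsection{The spectrum of $A$}

Let $P$ be the coproduct of copies of $\cO\R$ indexed by the set $A$. Its injections $x_a$ are elements of $\cR P$. By the definition of a coproduct, for any frame $L$ the rule
\begin{equation}\label{Eq:Corr}
\theta(a)=g\circ x_a,\qquad a\in A,
\end{equation}
is a bijection between the frame maps $g\colon P\to L$ and the arbitrary \emph{functions} $\theta\colon A\to\cR L$. Let $D\subseteq\cR P$ be the set of \emph{defects}
\[
x_{a+b}-(x_a+x_b),\qquad x_{a\vee b}-(x_a\vee x_b),\qquad x_{\overline c}-(x_c\wedge1),
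\]
where $a,b\in A$ and $c\in A^+$. To these correspond the equations
\[
\theta(a+b)=\theta(a)+\theta(b),\qquad\theta(a\vee b)=\theta(a)\vee\theta(b),\qquad\theta(\overline c)=\theta(c)\wedge1 .
\]
Since $\cR g$ preserves the operations, \eqref{Eq:Coz} shows that, for each $f\in D$,
\begin{equation}\label{Eq:Defect}
\theta\text{ satisfies the equation corresponding to }f\iff g(\coz f)=\bot .
\end{equation}

\begin{definition}
Put $d\equiv\bigvee_{f\in D}\coz f$. The \emph{spectrum of $A$} is $\cM A\equiv\up d$, with closed quotient map $q\colon P\to\cM A$. For $a\in A$ we write $\mu_A(a)\equiv\widehat a\equiv q\circ x_a$.
\end{definition}

\begin{proposition}\label{Prop:Univ}
The map $\mu_A\colon A\to\cR\cM A$ is a trunc morphism. For every frame $L$ and trunc morphism $\theta\colon A\to\cR L$ there is exactly one frame map $g\colon\cM A\to L$ such that $g\circ\widehat a=\theta(a)$ for all $a\in A$.
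\end{proposition}

\begin{proof}
By \eqref{Eq:Defect}, a function $A\to\cR L$ is a trunc morphism iff its frame map $P\to L$ takes $d$ to $\bot$, that is, factors through $q$. The frame map of the function $\mu_A$ is $q$ itself.
\end{proof}

We designate as the point of $\cM A$ the frame map $\ast\colon\cM A\to2$ which corresponds to the zero morphism $A\to\R=\cR2$. Thus $\ast\circ\widehat a=0$, which is to say that $\widehat a\in\cR_0\cM A$, for all $a\in A$.

\subsection{Representing objects}

\begin{theorem}\label{Thm:Obj}
The frame $\cM A$ is completely regular and Lindel\"of, and $\mu_A$ is an isomorphism of $A$ onto a subtrunc $\widehat A$ of $\cR_0\cM A$.
\end{theorem}

\begin{proof}
Complete regularity passes from $\cO\R$ to coproducts and quotients. Nonempty joins in $\up d$ are computed as in $P$, so $\cM A$ is Lindel\"of by Lemma \ref{Lem:Lind}. We need only show that $\mu_A$ is one-one.

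Suppose that $a\ne0$ but $\widehat a=0$. By \eqref{Eq:Coz} we have $\coz x_a\le d$, so Lemma \ref{Lem:Lind} provides a countable $D_0\subseteq D$ with
\[
\coz x_a\le\bigvee_{f\in D_0}\coz f .
\]
Let $B$ be the subtrunc generated by $a$ and the countably many subscripts used to write the members of $D_0$. It is countable, so Lemma \ref{Lem:Real} gives a trunc morphism $\varphi\colon B\to\R$ with $\varphi(a)\neq0$. Extend $\varphi$ in any way to a function $A\to\R=\cR2$, and let $g\colon P\to2$ be its frame map under \eqref{Eq:Corr}. Then $g(\coz f)=\bot$ for all $f\in D_0$ by \eqref{Eq:Defect}, whereas $g(\coz x_a)=\top$ by \eqref{Eq:Coz}. This contradicts the displayed inequality.
\end{proof}

The point $g$ of $P$ in this proof need not factor through $\cM A$, since it is asked to satisfy only countably many of the defining equations. This is why the argument works even when $A$ has no nonzero morphism into $\R$.

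\subsection{Representing morphisms}

\begin{theorem}\label{Thm:Mor}
Let $L$ be a pointed frame. Every trunc morphism $\theta\colon A\to\cR_0L$ has the form $\cR_0g\circ\mu_A$ for exactly one pointed frame map $g\colon\cM A\to L$. This property determines $(\cM A,\ast)$ and $\mu_A$ up to a unique pointed frame isomorphism.
\end{theorem}

\begin{proof}
Proposition \ref{Prop:Univ} gives exactly one frame map $g$ with $g\circ\widehat a=\theta(a)$ for all $a$. Since $\ast_L\circ g\circ\widehat a=\ast_L\circ\theta(a)=0$, the map $\ast_L\circ g$ corresponds to the zero morphism, and so equals $\ast$. Thus $g$ is pointed. The last assertion holds for any universal arrow.
\end{proof}

\section{The spectrum in terms of truncation kernels}\label{Sec:Ker}

The representation theorem is now proved. In \cite[5.1.1]{BallII} it comes with an explicit formula for $\widehat a$, which we derive here without appeal to the results of that article.

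\subsection{The elements of $\cM A$}

Put $p\equiv\bigvee_{a\in A}\coz\widehat a$, and $\con\widehat a\equiv\widehat a(-\infty,1)$ for $a\in\overline A$. Then $\ast(p)=\bot$ and $\ast(\con\widehat a)=\top$, and $p\vee\con\widehat a\ge\coz\widehat a\vee\con\widehat a=\top$.

\begin{lemma}\label{Lem:Elements}
Let $y\in\cM A$.
\begin{enumerate}
\item If $y\le p$ then $y$ is a join of elements of the form $\coz\widehat a$.
\item If $\ast(y)=\bot$ then $y\le p$. If $\ast(y)=\top$ then $y\ge\con\widehat a$ for some $a\in\overline A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\widehat a(-\infty,r)=(-\widehat a)(-r,\infty)$, the elements $\widehat a(r,\infty)$, $a\in A$, $r\in\Q$, generate $\cM A$. So $y$ is a join of finite meets of them.

(1) For real $s$ and $t$, the number $(n|t|-1)^+\wedge\bigl(s-r(n|t|\wedge1)\bigr)^+$ is nonzero iff $n|t|>1$ and $s>r$. By \eqref{Eq:Calc}, it follows that for $a,b\in A$,
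\[
\coz\widehat b\wedge\widehat a(r,\infty)=\bigvee_n\coz\widehat{c_n},\qquad\text{where}\quad c_n\equiv\bigl((n|b|)\ominus1\bigr)\wedge\bigl(a-r\,\overline{n|b|}\,\bigr)^+ .
\]
The set of joins of elements $\coz\widehat b$ is therefore closed under meeting with a generator, and hence under meeting with $y$. It contains $p$, so it contains $p\wedge y$.

(2) Consider a finite meet $m\equiv\bigwedge_i\widehat{a_i}(r_i,\infty)$. If some $r_i\ge0$ then $m\le p$ and $\ast(m)=\bot$. If every $r_i<0$ then $\ast(m)=\top$, and \eqref{Eq:Calc} gives $m=\con\widehat a$, where $a$ is the truncation of $0\vee\bigvee_i(a_i/r_i)$. Finally, $\ast(y)=\top$ iff a meet of the second kind occurs in the expression for $y$.
\end{proof}

\subsection{$\cM A$ is isomorphic to $2_F\cK A$}

Let $\cK A$ be the set of \emph{truncation kernels} of $A$, that is, of kernels of trunc morphisms out of $A$, ordered by inclusion. We write $\neg y$ for the pseudocomplement of $y$ in $\cM A$.

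\begin{proposition}\label{Prop:Ker}
The rule $K(y)\equiv\{a\in A:\coz\widehat a\le y\}$ defines an order isomorphism $\dn p\to\cK A$, so that $\cK A$ is a frame. The least truncation kernel containing $a$ is $[a]\equiv K(\coz\widehat a)$, and the polar $a^\bot$ is $K(p\wedge\neg\coz\widehat a)$.
\end{proposition}

\begin{proof}
By \eqref{Eq:Coz}, $K(y)$ is the kernel of the composite $A\to\cR\cM A\to\cR(\up y)$. By Lemma \ref{Lem:Elements}(1), $K(y)\subseteq K(z)$ iff $y\le z$, for $y,z\le p$.

To see that $K$ is onto, let $\theta\colon A\to C$ be a trunc morphism, and let $g\colon\cM A\to\cM C$ correspond to $\mu_C\circ\theta$. Since $\mu_C$ is one-one, $\theta(a)=0$ iff $g(\coz\widehat a)=\bot$. Hence $y\equiv\bigvee_{\theta(a)=0}\coz\widehat a$ satisfies $g(y)=\bot$, and so $K(y)=\ker\theta$.

The description of $[a]$ is now immediate. That of $a^\bot$ holds because $\coz\widehat a\wedge\coz\widehat b=\coz\mu_A(|a|\wedge|b|)$ and $\mu_A$ is one-one.
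\end{proof}

Following \cite{BallII}, for $a\in A^+$ and rational $r\ge0$ we put
\[
a\blacktriangleright r\equiv[a\ominus r]\qquad\text{and}\qquad a\blacktriangleleft1\equiv\bigvee_{0<s<1}(a\ominus s)^\bot ,
\]
the join being taken in $\cK A$ over rational $s$. Let $F$ be the filter on $\cK A$ generated by the kernels $a\blacktriangleleft1$, $a\in\overline A$. Ball's spectrum is the frame
\[
2_F\cK A\equiv\{(\varepsilon,J)\in2\times\cK A:\varepsilon=\top\implies J\in F\},
\]
pointed by the first projection.

\begin{theorem}
The map $\tau(y)\equiv(\ast(y),K(p\wedge y))$ is a pointed frame isomorphism $\cM A\to2_F\cK A$. For $a\in A^+$ and $r\in\Q$,
\[
\tau\bigl(\widehat a(r,\infty)\bigr)=
\begin{cases}
(\bot,a\blacktriangleright r),&r\ge0,\\
(\top,\top),&r<0.
\end{cases}
\]
\end{theorem}

\begin{proof}
By Proposition \ref{Prop:Ker}, $\tau$ is a pointed frame map into $2\times\cK A$. The formula holds because $\widehat a(r,\infty)$ is $\coz\mu_A(a\ominus r)$ for $r\ge0$ and $\top$ for $r<0$. By Lemma \ref{Lem:Elements}(2), $p\vee y$ is $p$ or $\top$ according as $\ast(y)$ is $\bot$ or $\top$. So $\tau(y)$ determines both $p\vee y$ and $p\wedge y$, and by distributivity it determines $y$.

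It remains to find the range of $\tau$. For $a\in\overline A$ and $0<s<1$ we have $\widehat a(-\infty,s)\le\neg\,\widehat a(s,\infty)\le\con\widehat a$. Hence $\con\widehat a=\bigvee_{0<s<1}\neg\coz\mu_A(a\ominus s)$, and Proposition \ref{Prop:Ker} gives
\[
\tau(\con\widehat a)=(\top,a\blacktriangleleft1).
\]
By Lemma \ref{Lem:Elements}(2), the range of $\tau$ therefore lies in $2_F\cK A$. It is a subframe which contains every $(\top,a\blacktriangleleft1)$ and every $(\bot,J)$, and these elements generate $2_F\cK A$.
\end{proof}

Although $\cM A$ is Lindel\"of, $\cK A$ need not be, contrary to what is stated in \cite[\S2.3]{BallII}. If $A$ consists of the finitely supported real functions on an uncountable set, then $\cK A$ is the power set of that set.

\section{$\mathbf W$ is monoreflective in $\mathbf{AT}$}\label{Sec:W}

\subsection{Adjoining a unit}

A \emph{unit} of a trunc $C$ is an element $u\in C^+$ with $\overline c=c\wedge u$ for all $c\in C^+$. As in \cite{Ball21}, $\mathbf W$ is the non-full subcategory of $\mathbf{AT}$ consisting of the truncs with unit and the morphisms which preserve it. Let $\omega A$ be the subtrunc of $\cR\cM A$ generated by $\widehat A\cup\{1\}$. In contrast to the construction in \cite[\S6]{BallII}, this adjoins a new unit even when $A$ has one. That is necessary, because a trunc morphism out of $A$ need not preserve the old unit.

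\begin{theorem}
Every trunc morphism $\theta\colon A\to C$ with $C\in\mathbf W$ factors through the embedding $\mu_A\colon A\to\omega A$ by a unique $\mathbf W$-morphism $\omega A\to C$.
\end{theorem}

\begin{proof}
Let $u$ be the unit of $C$, put $N\equiv\dn\coz\widehat u\subseteq\cM C$, and let $\iota\colon C\to\cR N$ be the trunc morphism corresponding to the frame map $y\mapsto y\wedge\coz\widehat u$. For $c\in C$ we have $\coz\widehat c=\coz\mu_C(\overline{|c|})\le\coz\widehat u$, so $\coz\iota(c)=\coz\widehat c$ and $\iota$ is one-one. Since $\overline{2u}=u$, the element $f\equiv\iota(u)$ satisfies $2f\wedge1=f$. The real solutions of $2t\wedge1=t$ are $0$ and $1$, so $\coz f\wedge\coz(f-1)=\bot$ by \eqref{Eq:Calc}. As $\coz f$ is the top of $N$, we get $\iota(u)=1$.

Let $g\colon\cM A\to N$ correspond to $\iota\circ\theta$ under Proposition \ref{Prop:Univ}. Then $\cR g$ takes $\widehat a$ to $\iota(\theta(a))$ and $1$ to $\iota(u)$, so it maps $\omega A$ into $\iota(C)$. The restriction of $\iota^{-1}\circ\cR g$ to $\omega A$ is the required morphism. It is unique because its values on the generators are prescribed.
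\end{proof}

\begin{thebibliography}{99}

\bibitem{Abbadini} M. Abbadini, \emph{Operations that preserve integrability, and truncated Riesz spaces}, arXiv:1807.05533.

\bibitem{BallI} R. N. Ball, \emph{Truncated abelian lattice-ordered groups I: the pointed (Yosida) representation}, Topology Appl. \textbf{162} (2014), 43--65.

\bibitem{BallII} R. N. Ball, \emph{Truncated abelian lattice-ordered groups II: the pointfree (Madden) representation}, Topology Appl. \textbf{178} (2014), 56--86. References are to the version of June 2014, arXiv:1406.7454.

\bibitem{Ball21} R. N. Ball, \emph{Structural aspects of truncated archimedean vector lattices: good sequences, simple elements}, Comment. Math. Univ. Carolin. \textbf{62} (2021), 95--134; arXiv:1906.00439.

\bibitem{BallHager} R. N. Ball and A. W. Hager, \emph{On the localic Yosida representation of an archimedean lattice ordered group with weak order unit}, J. Pure Appl. Algebra \textbf{70} (1991), 17--43.

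\bibitem{BvR} G. Buskes and A. van Rooij, \emph{Small Riesz spaces}, Math. Proc. Cambridge Philos. Soc. \textbf{105} (1989), 523--536.

\bibitem{CS} T. Coquand and B. Spitters, \emph{Formal topology and constructive mathematics: the Gelfand and Stone--Yosida representation theorems}, J. Universal Computer Science \textbf{11} (2005), 1932--1944.

\bibitem{Darnel} M. R. Darnel, \emph{Theory of Lattice-Ordered Groups}, Marcel Dekker, New York, 1995.

\bibitem{DS} C. H. Dowker and D. Strauss, \emph{Sums in the category of frames}, Houston J. Math. \textbf{3} (1977), 17--32.

\bibitem{Madden} J. J. Madden, \emph{Frames associated with an abelian $\ell$-group}, Trans. Amer. Math. Soc. \textbf{331} (1992), 265--279.

\bibitem{MV86} J. Madden and J. Vermeer, \emph{Lindel\"of locales and realcompactness}, Math. Proc. Cambridge Philos. Soc. \textbf{99} (1986), 473--480.

\bibitem{MV90} J. Madden and J. Vermeer, \emph{Epicomplete archimedean $\ell$-groups via a localic Yosida theorem}, J. Pure Appl. Algebra \textbf{68} (1990), 243--252.

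\bibitem{PP} J. Picado and A. Pultr, \emph{Frames and Locales: Topology without Points}, Birkh\"auser, Basel, 2012.

\bibitem{RS} H. Rasiowa and R. Sikorski, \emph{A proof of the completeness theorem of G\"odel}, Fund. Math. \textbf{37} (1950), 193--200.

\end{thebibliography}

\end{document}
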